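\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Conj}[Th]{Conjecture}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\bF}{\mathbf F}
\newcommand{\bT}{\mathbf T}
\newcommand{\conn}{\leftrightarrow}

\begin{document}

\title[A Foster inequality for random forests]{A Foster inequality for random forests and the forest-tree ratio of graphs of given density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F(G)$ and $T(G)$ be the numbers of spanning forests and spanning trees of a connected graph $G$ with $n$ vertices and $m$ edges. We show that for every integer $d\geqslant 3$, regular graphs of large girth asymptotically minimize $F(G)/T(G)$ among all graphs of average degree at most $d$. The minimum is
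$$\left(1+\frac{1}{d^2-2d-1}\right)^{(d-2)n/2+o(n)}.$$
The same graphs asymptotically maximize the edge density of the arboreal gas at every temperature, and minimize the ratio of the numbers of forests with $k+1$ and $k$ components for every $k$ linear in $n$. If $m/n\to\infty$, then the minimum of $\ln(F(G)/T(G))$ is $(1+o(1))n^2/(4m)$. For every connected graph we prove that
$$\frac14\sum_{e}R_e^2\leqslant\ln\left(\frac{F(G)}{T(G)}\right)\leqslant\sum_e R_e^2,$$
where $R_e$ is the effective resistance across $e$, and both constants are optimal. The main tool is an inequality for random forests that extends Foster's theorem on effective resistances.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a connected graph with $n\geqslant2$ vertices and $m$ edges, and put
$$r=n-1,\qquad g=m-n+1.$$
A spanning forest of $G$ is an acyclic subset of $E$. We write $F(G)$ for the number of spanning forests, $F_k(G)$ for the number of those with $k$ components, and $T(G)=F_1(G)$ for the number of spanning trees. We study how small the forest-tree ratio
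$$Q(G)=\frac{F(G)}{T(G)}$$
can be.

R\'enyi \cite{Renyi} showed that $Q(K_n)\to\sqrt e$. Recently Bencs and Csikv\'ari \cite{BC26} proved that $K_n$ is the unique minimizer of $Q$ among simple connected graphs on $n$ vertices, as conjectured by Ravichandran and by Perarnau and Chapuy. This is the densest case of a general extremal problem, in which both $n$ and $m$ are prescribed. For bounded average degree the ratio is exponentially large, and one has to find the base of the exponential. Our first theorem does this for every integer average degree $d\geqslant3$. It also solves the problem asymptotically whenever the average degree tends to infinity.

\begin{Th}\label{main}
(a) Every connected graph satisfies $Q(G)\geqslant\exp\left(\frac{r^2}{4m}\right)$. If $m\geqslant\frac32r$, then
$$Q(G)\geqslant\left(1-\frac{r^2}{4mg}\right)^{-g}.$$

(b) For an integer $d\geqslant3$ let
$$c_d=\left(1+\frac1{d^2-2d-1}\right)^{(d-2)/2}.$$
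Every connected graph of average degree at most $d$ satisfies $Q(G)>\frac12c_d^n$. Connected $d$-regular graphs whose girth tends to infinity satisfy $Q(G)=c_d^{\,n+o(n)}$.

(c) Let $Q(n,m)$ be the minimum of $Q(G)$ over simple connected graphs with $n$ vertices and $m\leqslant\binom n2$ edges. If $m/n\to\infty$, then
$$\ln Q(n,m)=(1+o(1))\frac{n^2}{4m}.$$
\end{Th}

For example, $c_3=\sqrt{3/2}$ and $c_4=8/7$. The growth rates of $T(G)$ and $F(G)$ on regular graphs of large girth were found by McKay \cite{McKay} and by Bencs and Csikv\'ari \cite{BC22}, so the new content of (b) is the lower bound. Among regular graphs, these graphs asymptotically maximize both $T(G)$ and $F(G)$, see \cite{McKay} and the recent paper of Wu, Lu and Dong \cite{WLD}. Short cycles can make both numbers exponentially smaller. Part (b) says that on the exponential scale the spanning trees always lose at least as much as the forests.

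We deduce the lower bounds in Theorem~\ref{main} from an estimate with one factor for each edge. Give every edge unit resistance, and let $R_e$ be the effective resistance between the endpoints of $e$. Put
$$\varphi(x)=\begin{cases}\left(1-\dfrac{x^2}{4(1-x)}\right)^{x-1}&\text{if }0\leqslant x\leqslant\frac23,\\[3mm]
\dfrac{2x^x(4-4x)^{1-x}}{(2-x)^{2-x}}&\text{if }\frac23\leqslant x\leqslant1.\end{cases}$$

\begin{Th}\label{resistance}
Every connected graph satisfies
$$\prod_{e\in E}\varphi(R_e)\leqslant Q(G)\leqslant\prod_{e\in E}(1+R_e^2),$$
with equality on both sides if $G$ is a tree. In particular,
$$\frac14\sum_{e\in E}R_e^2\leqslant\ln Q(G)\leqslant\sum_{e\in E}R_e^2,$$
and neither constant can be improved.
\end{Th}

The closest earlier results are the following. Richman, Shokrieh and Wu \cite{RSW} expressed $F_2(G)/T(G)$ through effective resistances, by a formula closely related to that of Kassel and Wilson \cite{KW}. It gives
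\begin{equation}\label{eq:RSW}
\frac{F_2(G)}{T(G)}\geqslant\frac14\sum_{e\in E}R_e^2\geqslant\frac{r^2}{4m}.
\end{equation}
Bencs and Csikv\'ari \cite{BC26} proved a matroid inequality which for a graph with minimum cut size $\delta$ reads
\begin{equation}\label{eq:BC}
\ln Q(G)\geqslant\delta\ln\left(1+\frac1\delta\right)\frac{F_2(G)}{T(G)}.
\end{equation}
Together these give the lower bound of Theorem~\ref{main}(c) for graphs with $\delta\to\infty$. For $d$-edge-connected $d$-regular graphs they give the base $\sqrt{1+1/d}$, which is smaller than $c_d$.

Instead of passing from two components to many, we work directly with a random forest. For $\lambda>0$ choose a spanning forest with probability proportional to $\lambda^{k-1}$, where $k$ is its number of components. This model is called the arboreal gas, and $\lambda$ plays the role of the temperature. Regular graphs of large girth turn out to be extremal at every temperature.

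\begin{Th}\label{occupancy}
On every connected graph, the expected number of components of this random forest is at least
$$1+\frac{\lambda gr^2}{4mg-\lambda r^2}\quad\text{if }\lambda\leqslant\frac{2g}r,\qquad\text{and}\qquad n-\frac m{1+\lambda}\quad\text{if }\lambda\geqslant\frac{2g}r.$$
For fixed $d\geqslant3$ and $\lambda>0$, connected $d$-regular graphs whose girth tends to infinity attain this bound up to $o(n)$.
\end{Th}

This has consequences for forests with a prescribed number of components. Double counting shows that
\begin{equation}\label{eq:trivial}
\frac{F_{k+1}(G)}{F_k(G)}\geqslant\frac{r-k+1}{g+k}\qquad(1\leqslant k\leqslant r),
\end{equation}
and the analogous bound holds in every matroid. Richman, Shokrieh and Wu \cite[Section 1]{RSW} asked whether the matroid bounds on these ratios can be improved for graphs for general $k$, as \eqref{eq:RSW} does for $k=1$. Bencs and Csikv\'ari \cite{BC26} conjectured that $K_n$ minimizes all these ratios among simple graphs on $n$ vertices. The next theorem answers the question of \cite{RSW}, and identifies asymptotic minimizers when the average degree is a fixed integer.

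\begin{Th}\label{ratios}
Let $G$ be connected, let $k\geqslant1$, and put $j=k-1+\sqrt{k-1}$. If $j<\frac{rg}{2m-r}$, then
\begin{equation}\label{eq:ratios}
\frac{F_{k+1}(G)}{F_k(G)}\geqslant\frac{r^2}{4m}\cdot\frac{1+j/g}{(1+\sqrt{k-1})^2}.
\end{equation}
Fix $d\geqslant3$ and $\gamma\in(0,1)$, and let $k/n\to\gamma$. Connected $d$-regular graphs whose girth tends to infinity attain \eqref{eq:ratios} up to a factor $1+o(1)$ if $\gamma<\frac{d-2}{2d-2}$. They attain \eqref{eq:trivial} up to a factor $1+o(1)$ if $\gamma\geqslant\frac{d-2}{2d-2}$.
\end{Th}

The lower bounds in all these theorems come from a single inequality. Given weights $\beta_e>0$ on the edges of a graph $G$, let $\PP_G$ be the law of the random spanning forest $\bF$ with
$$\PP_G(\bF=A)=\frac1Z\prod_{e\in A}\beta_e,\qquad Z=\sum_{A\text{ forest}}\ \prod_{e\in A}\beta_e.$$
The model above is the case $\beta_e=1/\lambda$. We write $u\conn v$ if $u$ and $v$ lie in the same component of $\bF$.

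\begin{Th}\label{foster}
Let $G$ be a connected graph with positive edge weights. For an edge $e$ with endpoints $u,v$ put $\rho_e=\sqrt{\PP_{G-e}(u\conn v)}$. Then
$$\sum_{e\in E}\frac{2\beta_e(1-\rho_e)}{1+2\beta_e(1-\rho_e)}\leqslant n-1.$$
\end{Th}

If all weights are equal and tend to infinity, then the term of $e$ tends to $R_e$. So Theorem~\ref{foster} is a positive temperature version of Foster's identity $\sum_eR_e=n-1$. Its proof combines a counting identity at each vertex with an inequality for the connection probabilities of three vertices, which we obtain from a stable polynomial. Bounding the edge density and then integrating over the weights is the occupancy method of Davies, Jenssen, Perkins and Roberts \cite{DJPR}. For Theorem~\ref{resistance} we integrate along a curve on which each weight moves at its own speed.
\bigskip

\noindent\textbf{Notation.} Graphs are finite and loopless, and may have parallel edges unless they are called simple. A component of a forest is identified with its vertex set. We write $\beta^A=\prod_{e\in A}\beta_e$ and
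$$F_G(\lambda)=\sum_{k=1}^nF_k(G)\lambda^{k-1},$$
so that $F_G(0)=T(G)$ and $F_G(1)=F(G)$. Let $\bT$ be a uniformly random spanning tree. We use the standard facts \cite[Chapter 4]{LP} that
\begin{equation}\label{eq:UST}
\PP(e\in\bT)=R_e,\qquad\sum_{e\in E}R_e=r,\qquad\PP(S\subseteq\bT)\leqslant\prod_{e\in S}R_e\quad(S\subseteq E).
\end{equation}

\noindent\textbf{Outline.} Section~\ref{sec:stable} contains the proof of Theorem~\ref{foster}. In Section~\ref{sec:integration} we derive Theorem~\ref{resistance} and the lower bounds of Theorems~\ref{main}, \ref{occupancy} and \ref{ratios}. Section~\ref{sec:sharp} shows that these bounds are attained. Section~\ref{sec:remarks} discusses the limits of the results and states two conjectures.

\section{Stable polynomials and Theorem~\ref{foster}}\label{sec:stable}

A polynomial is stable if it does not vanish when all its variables have positive imaginary part. It is multiaffine if it has degree at most one in each variable. Differentiating a stable polynomial, or giving a real value to one of its variables, produces a polynomial that is stable or identically zero \cite[Lemma 2.4]{Wagner}.

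The following lemma goes back to Heilmann and Lieb \cite{HL} and Lieb and Sokal \cite{LS}. We include the short proof. Here $\partial_u=\partial/\partial y_u$.

\begin{Lemma}\label{lem:operator}
If $f(y)$ is stable and multiaffine, $u\neq v$ and $\beta>0$, then $f-\beta\partial_u\partial_vf$ is stable.
\end{Lemma}

\begin{proof}
We may assume that $\partial_u\partial_vf$ is not identically zero. Then both $\partial_uf$ and $\partial_u\partial_vf$ are stable. Fix $y$ with all coordinates in the open upper half-plane. We have $f/\partial_uf=y_u-z$, where $z$ is the zero of $f$ as a function of $y_u$. By stability $\operatorname{Im}z\leqslant0$, so $f/\partial_uf$ lies in the open upper half-plane. For the same reason so does $\partial_uf/\partial_u\partial_vf$. The product of two such numbers is not a positive real, hence $f/\partial_u\partial_vf\neq\beta$.
\end{proof}

Identity \eqref{eq:fermion} below is a form of the Grassmann integral formula for forests of Caracciolo, Jacobsen, Saleur, Sokal and Sportiello \cite{CJSSS}. Matching polynomials were used to count forests in a related way in \cite{BC22}.

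\begin{Lemma}\label{lem:stable}
For every graph $G$ with positive edge weights, the polynomial
$$P_G(h)=\sum_{A\text{ forest}}\beta^A\prod_{C\text{ component of }A}\Bigl(1+\sum_{v\in C}h_v\Bigr)$$
in the variables $(h_v)_{v\in V}$ is stable.
\end{Lemma}

\begin{proof}
Let $L$ be the Laplacian matrix of $G$ with weights $\beta_e$, and write $y(C)=\sum_{v\in C}y_v$. By the matrix-tree theorem for rooted forests \cite{Chaiken},
$$D(y):=\det(L+\operatorname{diag}(y))=\sum_{A\text{ forest}}\beta^A\prod_Cy(C).$$
This polynomial is multiaffine. It is stable, because for $w\neq0$ the imaginary part of $w^*(L+\operatorname{diag}(y))w$ is $\sum_v|w_v|^2\operatorname{Im}y_v>0$. We claim that
\begin{equation}\label{eq:fermion}
\prod_{e=uv\in E}(1-\beta_e\partial_u\partial_v)D(y)=\sum_{B\text{ forest}}\beta^B\prod_{C\text{ component of }B}\bigl(y(C)-|C|+1\bigr).
\end{equation}
Since $D$ is multiaffine, the left-hand side expands as a sum over matchings $M$ and forests $A$. A pair $(M,A)$ contributes only if the vertices covered by $M$ lie in distinct components of $A$. Its contribution is then $(-1)^{|M|}\beta^M\beta^A\prod y(C)$, where the product runs over the components of $A$ that contain no vertex covered by $M$.

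Via $B=A\cup M$, these pairs correspond bijectively to forests $B$ with at most one marked edge in each component. A component $C$ of $B$ gives the factor $y(C)$ if none of its edges is marked, and the factor $-1$ for each of the $|C|-1$ ways to mark an edge. This proves \eqref{eq:fermion}.

By Lemma~\ref{lem:operator} the polynomial in \eqref{eq:fermion} is stable. The substitution $y_v=1+h_v$ turns it into $P_G(h)$.
\end{proof}

For Bernoulli percolation, Gladkov \cite{Gladkov} proved the next inequality with an extra factor $8$ on the right-hand side. We need it for forests, with constant $1$.

\begin{Lemma}\label{lem:three}
Let $G$ be a graph with positive edge weights, not necessarily connected. Any three vertices $u,v,w$ satisfy
$$\PP_G(u\conn v\conn w)^2\leqslant\PP_G(u\conn v)\,\PP_G(u\conn w)\,\PP_G(v\conn w).$$
\end{Lemma}

\begin{proof}
If two of the vertices coincide, equality holds, so let them be distinct. Denote the four probabilities by $\tau,\tau_{uv},\tau_{uw},\tau_{vw}$.

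The coefficient of $\prod_{i\in S}h_i$ in $P_G/Z$ is the probability that the vertices of $S$ lie in distinct components. For $S=\{u,v,w\}$ this probability is $1-\tau_{uv}-\tau_{uw}-\tau_{vw}+2\tau$. Set $h_w=t\in\mathbb R$, and set all variables other than $h_u,h_v,h_w$ to zero. Then $P_G/Z$ becomes $a+bh_u+ch_v+dh_uh_v$, where
\begin{gather*}
a=1+t,\qquad b=1+t-\tau_{uw}t,\qquad c=1+t-\tau_{vw}t,\\
d=(1-\tau_{uv})(1+t)-(\tau_{uw}+\tau_{vw}-2\tau)t.
\end{gather*}
By Lemma~\ref{lem:stable} this polynomial is stable or identically zero, and this forces $bc\geqslant ad$. Indeed, otherwise it would be a nonzero polynomial vanishing at $h_u=i$, $h_v=-\frac{a+bi}{c+di}$, where $\operatorname{Im}h_v=\frac{ad-bc}{c^2+d^2}>0$. Therefore
$$0\leqslant bc-ad=\tau_{uv}(1+t)^2-2\tau t(1+t)+\tau_{uw}\tau_{vw}t^2$$
for all real $t$. Divide by $t^2$ and put $z=(1+t)/t$. We get $\tau_{uv}z^2-2\tau z+\tau_{uw}\tau_{vw}\geqslant0$ for all $z\neq1$, and by continuity for all real $z$. Hence $\tau^2\leqslant\tau_{uv}\tau_{uw}\tau_{vw}$.
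\end{proof}

The remaining ingredient is that a vertex joined to a root has exactly one edge pointing towards it. For spanning trees this observation underlies the formulas of \cite{KW,RSW}. For forests it is a combinatorial relative of the Ward identities in \cite{BCHS}.

\begin{proof}[Proof of Theorem~\ref{foster}]
Fix a root $q\in V$. For a vertex $u\neq q$ and an edge $e$ incident to $u$, let
$$\alpha(u,e)=\PP_G\bigl(\text{the path of $\bF$ from $u$ to $q$ starts with $e$}\ \big|\ u\conn q\bigr).$$
The condition has positive probability since $G$ is connected. Put $\alpha(q,e)=0$. For every $u\neq q$ we have $\sum_{e\ni u}\alpha(u,e)=1$, so
$$\sum_{e=uv\in E}\bigl(\alpha(u,e)+\alpha(v,e)\bigr)=n-1.$$
Thus it suffices to prove that for every edge $e=uv$, with $\beta=\beta_e$ and $\rho=\rho_e$,
\begin{equation}\label{eq:edge}
\alpha(u,e)+\alpha(v,e)\geqslant\frac{2\beta(1-\rho)}{1+2\beta(1-\rho)}.
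\end{equation}
Let
$$\theta_u=\PP_{G-e}(u\conn q),\qquad\theta_v=\PP_{G-e}(v\conn q),\qquad\tau=\PP_{G-e}(u\conn v\conn q),$$
and put $a=\theta_v-\tau$, $b=\theta_u-\tau$ and $s=a+b$. The numbers $a$ and $b$ are nonnegative.

Measure the weights of forests of $G$ in units of the total weight of the forests of $G-e$. A forest in which $e$ is the first edge from $u$ to $q$ arises by adding $e$ to a forest of $G-e$ that joins $q$ to $v$ but not to $u$. These forests have total weight $\beta a$. The forests of $G$ with $u\conn q$ have total weight $\theta_u+\beta s>0$, where the two terms account for the forests without and with $e$. The same holds with $u$ and $v$ exchanged. Hence
$$\alpha(u,e)=\frac{\beta a}{\theta_u+\beta s},\qquad\alpha(v,e)=\frac{\beta b}{\theta_v+\beta s}.$$
These formulas are also correct if $q\in\{u,v\}$, and they show that $\theta_u+\theta_v>0$. Observe that
$$a\theta_u+b\theta_v=\tau s+2ab\leqslant\tau s+\frac{s^2}2=s\cdot\frac{\theta_u+\theta_v}2.$$
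If $s>0$, then the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\alpha(u,e)+\alpha(v,e)\geqslant\frac{\beta s^2}{a\theta_u+b\theta_v+\beta s^2}\geqslant\frac{2\beta s}{\theta_u+\theta_v+2\beta s}.
\end{equation}
The resulting inequality is trivial if $s=0$. Finally, Lemma~\ref{lem:three} applied to $G-e$ yields
$$\tau\leqslant\rho\sqrt{\theta_u\theta_v}\leqslant\rho\cdot\frac{\theta_u+\theta_v}2,$$
so $s=\theta_u+\theta_v-2\tau\geqslant(1-\rho)(\theta_u+\theta_v)$. Substituting this into \eqref{eq:CS} proves \eqref{eq:edge}.
\end{proof}

\section{From Theorem~\ref{foster} to the number of forests}\label{sec:integration}

We first rewrite Theorem~\ref{foster} in terms of edge probabilities. For $t>0$ and $x\in[0,1]$ define
$$\pi(t,x)=\begin{cases}1-\dfrac{(1-x)^2}{1-x-tx^2/4}&\text{if }tx\leqslant2(1-x),\\[3mm]\dfrac1{1+t}&\text{if }tx\geqslant2(1-x).\end{cases}$$
We call these the first and the second range. The two formulas agree on the common boundary $x=\frac2{2+t}$. In the first range $1-x-tx^2/4>0$ and
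\begin{equation}\label{eq:deficit}
x-\pi(t,x)=\frac{tx^2(1-x)}{4(1-x)-tx^2}.
\end{equation}
Put
$$\Phi(\lambda,x)=\int_0^\lambda\bigl(x-\pi(t,x)\bigr)\frac{dt}t$$
and
$$\eta(x)=(2-x)\ln(2-x)-x\ln x-(1-x)\ln(4-4x),$$
with the convention $0\ln0=0$.

\begin{Lemma}\label{lem:pi}
(a) The function $x\mapsto\pi(t,x)$ is continuously differentiable, nondecreasing and concave. Its derivative $\mu(t,x)$ vanishes in the second range, and in the first range
$$\mu(t,x)=\frac{(1-x)(1-x-tx/2)}{(1-x-tx^2/4)^2}.$$

(b) For $x>0$, the function $t\mapsto x-\pi(t,x)$ is continuous and strictly increasing, and it tends to $0$ as $t\to0$. If $t\leqslant2$, then $x-\pi(t,x)\geqslant tx^2/4$.

(c) The function $x\mapsto\Phi(\lambda,x)$ is convex and vanishes at $0$. We have
$$\Phi(\lambda,x)=\begin{cases}-(1-x)\ln\left(1-\dfrac{\lambda x^2}{4(1-x)}\right)&\text{if }\lambda x\leqslant2(1-x),\\[3mm]
\ln(1+\lambda)-(1-x)\ln\lambda-\eta(x)&\text{if }\lambda x\geqslant2(1-x).\end{cases}$$
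In particular, $\Phi(1,x)=\ln\varphi(x)\geqslant x^2/4$.
\end{Lemma}

\begin{proof}
(a) The formula for $\mu$ follows by differentiation. It is nonnegative, and it vanishes on the boundary between the ranges. The function $a^2/b$ is convex for $b>0$ and nonincreasing in $b$. Substituting the affine function $a=1-x$ and the concave function $b=1-x-tx^2/4$ therefore gives a convex function of $x$. So $\pi(t,\cdot)$ is concave in the first range, and hence on $[0,1]$.

(b) The first statement is clear from \eqref{eq:deficit} and the definition, and so is the inequality in the first range. If $t\leqslant2$, then $x-tx^2/4$ is increasing on $[0,1]$. Since $\pi(t,\cdot)$ is constant in the second range, the inequality extends to that range.

(c) Convexity follows from (a), and the first formula from integrating \eqref{eq:deficit}. Let $0<x<1$. The second expression has derivative $x-\frac1{1+\lambda}$ with respect to $\ln\lambda$, as required. At $\lambda=2(1-x)/x$ both expressions equal $-(1-x)\ln(1-x/2)$. For $x=1$ direct integration gives $\ln(1+\lambda)$. The final inequality follows from (b).
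\end{proof}

\begin{Lemma}\label{lem:psi}
Let $G$ be connected, with weights $\beta_e=1/t_e$, and let $p_e=\PP_G(e\in\bF)$. There are numbers $\psi_e\in[0,1]$ such that
$$p_e=\pi(t_e,\psi_e)\quad\text{for all }e,\qquad\text{and}\qquad\sum_{e\in E}\psi_e\leqslant r.$$
\end{Lemma}

\begin{proof}
Let $\psi_e$ be the term of $e$ in Theorem~\ref{foster}. Dropping the index $e$ and writing $\sigma=1-\rho\in[0,1]$, we have $\psi=\frac{2\sigma}{t+2\sigma}\leqslant\frac2{t+2}$. So $(t,\psi)$ is in the first range, and
$$1-\psi=\frac t{t+2\sigma},\qquad1-\psi-\frac{t\psi^2}4=\frac{t(t+1-\rho^2)}{(t+2\sigma)^2}.$$
Hence $1-\pi(t,\psi)=\frac t{t+1-\rho^2}$. The edge $e$ can be added to a forest of $G-e$ exactly when its endpoints lie in different components, so $\frac p{1-p}=\frac{1-\rho^2}t$. Therefore $p=\pi(t,\psi)$.
\end{proof}

\subsection{The number of components}

Let $\PP_\lambda$ and $\EE_\lambda$ refer to the weights $\beta_e=1/\lambda$. Let $K=r-|\bF|$, which is one less than the number of components of $\bF$. Put
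$$\kappa(\lambda)=r-m\,\pi\left(\lambda,\frac rm\right).$$
By \eqref{eq:deficit},
\begin{equation}\label{eq:kappa}
\kappa(\lambda)=\frac{\lambda gr^2}{4mg-\lambda r^2}\quad\text{if }\lambda\leqslant\frac{2g}r,\qquad\kappa(\lambda)=r-\frac m{1+\lambda}\quad\text{if }\lambda\geqslant\frac{2g}r.
\end{equation}

\begin{proof}[Proof of the inequality in Theorem~\ref{occupancy}]
By Lemma~\ref{lem:psi}, Lemma~\ref{lem:pi}(a) and Jensen's inequality,
$$\EE_\lambda|\bF|=\sum_{e\in E}\pi(\lambda,\psi_e)\leqslant m\,\pi\Bigl(\lambda,\frac1m\sum_{e\in E}\psi_e\Bigr)\leqslant m\,\pi\left(\lambda,\frac rm\right).$$
Thus $\EE_\lambda K\geqslant\kappa(\lambda)$, which is the claim.
\end{proof}

For Theorem~\ref{ratios} we use that the sequence $F_1(G),\dots,F_n(G)$ is log-concave. This is the graphic case of a conjecture of Mason, proved for representable matroids by Lenz \cite{Lenz} and for all matroids by Adiprasito, Huh and Katz \cite{AHK}. Thus $F_{i+1}(G)/F_i(G)$ is nonincreasing in $i$.

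\begin{proof}[Proof of inequality \eqref{eq:ratios}]
The case $k=1$ is \eqref{eq:RSW}, so let $k\geqslant2$. The hypothesis implies $g\geqslant1$ and $k\leqslant r$. Put
$$a=\sqrt{k-1},\qquad\xi=\frac a{1+a},\qquad\lambda=\xi\cdot\frac{F_k(G)}{F_{k+1}(G)}.$$
By log-concavity, $\PP_\lambda(K=i+1)\leqslant\xi\,\PP_\lambda(K=i)$ for all $i\geqslant k-1$. Summing, we get $\PP_\lambda(K\geqslant k-1+i)\leqslant\xi^i$ for all $i\geqslant1$. Consequently
$$\kappa(\lambda)\leqslant\EE_\lambda K\leqslant k-1+\frac\xi{1-\xi}=j.$$
The function $\kappa$ is increasing, and $\kappa(2g/r)=\frac{rg}{2m-r}>j$. Hence $\lambda<2g/r$, and by \eqref{eq:kappa} the inequality $\kappa(\lambda)\leqslant j$ means that $\lambda r^2(g+j)\leqslant4mgj$. Since $j=a(1+a)$, we conclude that
$$\frac{F_{k+1}(G)}{F_k(G)}=\frac\xi\lambda\geqslant\frac{r^2}{4m}\left(1+\frac jg\right)\frac\xi j=\frac{r^2}{4m}\cdot\frac{1+j/g}{(1+a)^2}.\qedhere$$
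\end{proof}

\subsection{Effective resistances}

We prove Theorem~\ref{resistance} at every temperature.

\begin{Th}\label{resistance-lambda}
For every connected graph $G$ and every $\lambda>0$,
$$\exp\Bigl(\sum_{e\in E}\Phi(\lambda,R_e)\Bigr)\leqslant\frac{F_G(\lambda)}{T(G)}\leqslant\prod_{e\in E}(1+\lambda R_e^2).$$
\end{Th}

\begin{proof}[Proof of the lower bound]
Contracting a bridge divides $F_G(\lambda)$ by $1+\lambda=e^{\Phi(\lambda,1)}$, and changes neither $T(G)$ nor the other resistances. The claim is trivial for a single vertex. So we may assume that $0<R_e<1$ for every $e$.

For $\mathbf t=(t_e)\in(0,\infty)^E$ let $Z(\mathbf t)$ be the total weight of the forests when $\beta_e=1/t_e$, and define
$$W(\mathbf t)=\ln Z(\mathbf t)+\sum_{e\in E}\bigl(R_e\ln t_e-\Phi(t_e,R_e)\bigr).$$
Since $\sum_eR_e=r$ and $\lambda^rZ(\lambda,\dots,\lambda)=F_G(\lambda)$, our goal is to show that $W(\lambda,\dots,\lambda)\geqslant\ln T(G)$.

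Keep only the spanning trees in $Z(\mathbf t)$, and apply the inequality of arithmetic and geometric means. By \eqref{eq:UST} this gives $Z(\mathbf t)\geqslant T(G)\prod_et_e^{-R_e}$, that is,
$$W(\mathbf t)\geqslant\ln T(G)-\sum_{e\in E}\Phi(t_e,R_e).$$
The right-hand side tends to $\ln T(G)$ as $\mathbf t\to\mathbf 0$. It is therefore enough to find a curve from $(\lambda,\dots,\lambda)$ to $\mathbf 0$ along which $W$ does not increase.

We have $\partial\ln Z/\partial\ln t_e=-p_e$. Lemma~\ref{lem:psi} and the concavity of $\pi(t_e,\cdot)$ give
\begin{equation}\label{eq:gradient}
\frac{\partial W}{\partial\ln t_e}=\pi(t_e,R_e)-\pi(t_e,\psi_e)\geqslant\mu(t_e,R_e)(R_e-\psi_e),
\end{equation}
where the $\psi_e$ depend on $\mathbf t$ and always satisfy $\sum_e\psi_e\leqslant r$.

Let $\lambda_e=\min\{\lambda,2(1-R_e)/R_e\}$. First lower each coordinate $t_e$ from $\lambda$ to $\lambda_e$, one at a time. While $t_e$ moves we have $\mu(t_e,R_e)=0$, so by \eqref{eq:gradient} the value of $W$ does not increase.

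For $0<t<\lambda_e$ we have $\mu(t,R_e)>0$, and $\mu(t,R_e)\to1$ as $t\to0$. So for each $s\geqslant0$ there is a unique $t_e(s)\in(0,\lambda_e]$ with
$$\int_{t_e(s)}^{\lambda_e}\mu(t,R_e)\frac{dt}t=s.$$
The function $t_e(s)$ is continuous, starts at $\lambda_e$, and tends to $0$ as $s\to\infty$. For $s>0$ it satisfies $\frac d{ds}\ln t_e(s)=-1/\mu(t_e(s),R_e)$. By \eqref{eq:gradient},
$$\frac d{ds}W(\mathbf t(s))\leqslant-\sum_{e\in E}(R_e-\psi_e)=\sum_{e\in E}\psi_e-r\leqslant0.$$
This is the required curve.
\end{proof}

\begin{proof}[Proof of the upper bound]
Let $A$ be a forest. Every spanning tree has at least $r-|A|$ edges joining different components of $A$. Averaging over the spanning trees, we get
$$r-|A|\leqslant\sum_{e\text{ joins two components of }A}R_e.$$
Now take $A=\bF$, with arbitrary positive weights. The bijection $A\mapsto A+e$ shows that $e$ joins two components of $\bF$ with probability $p_e/\beta_e$. Taking expectations yields
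$$\sum_{e\in E}p_e\cdot\frac{\beta_e+R_e}{\beta_e}\geqslant r.$$
Choose $\beta_e(s)=(\lambda^{-1}+R_e)\exp(s)-R_e$ for $s\geqslant0$. Then $\beta_e(0)=1/\lambda$ and $\beta_e'=\beta_e+R_e$, so the last inequality says that $\frac d{ds}\ln Z\geqslant r$. Therefore $\exp(-rs)Z$ is nondecreasing in $s$. Its limit as $s\to\infty$ is the sum of $\prod_{e\in B}(\lambda^{-1}+R_e)$ over the spanning trees $B$. Multiplying by $\lambda^r$ gives
\begin{equation}\label{eq:upper}
F_G(\lambda)\leqslant\sum_{B\text{ spanning tree}}\ \prod_{e\in B}(1+\lambda R_e).
\end{equation}
Expanding the product and using \eqref{eq:UST}, we obtain
$$\frac{F_G(\lambda)}{T(G)}\leqslant\sum_{S\subseteq E}\PP(S\subseteq\bT)\prod_{e\in S}\lambda R_e\leqslant\prod_{e\in E}(1+\lambda R_e^2).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{resistance}]
The inequalities follow from the case $\lambda=1$ of Theorem~\ref{resistance-lambda} and Lemma~\ref{lem:pi}(c). For a tree, $Q(G)$ and both products equal $2^m$.

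For $K_n$ we have $R_e=2/n$, so $\sum_eR_e^2\to2$, while $\ln Q(K_n)\to\frac12$ by R\'enyi's theorem. For two vertices joined by $m$ parallel edges, $\sum_eR_e^2=1/m$ and $Q(G)=1+1/m$. Hence both constants are optimal.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{main}]
Write $\Phi(x)=\Phi(1,x)$. Theorem~\ref{resistance}, convexity and \eqref{eq:UST} give
$$\ln Q(G)\geqslant m\,\Phi(r/m).$$
By Lemma~\ref{lem:pi}(c), this proves (a), and hence also the lower bound in (c).

Since $\Phi$ is convex and $\Phi(0)=0$, the expression $m\Phi(r/m)$ is nonincreasing in the real variable $m\geqslant r$. So if $m\leqslant dn/2$, then
$$\ln Q(G)\geqslant\frac{dn}2\,\Phi\left(\frac2d-\frac2{dn}\right)\geqslant\frac{dn}2\,\Phi\left(\frac2d\right)-\Phi'\left(\frac2d\right).$$
Here $\frac d2\Phi(\frac2d)=\ln c_d$ and $\Phi'(\frac2d)\leqslant\Phi'(\frac23)=1+\ln\frac23<\ln2$. This proves the inequality in (b).
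\end{proof}

\section{Extremal graphs}\label{sec:sharp}

\subsection{Regular graphs of large girth}

We use the following theorem of McKay \cite{McKay}, in the form given by Lyons \cite{Lyons}. For fixed $d\geqslant3$, connected $d$-regular graphs whose girth tends to infinity satisfy
\begin{equation}\label{eq:McKay}
T(G)=\left(\frac{(d-1)^{d-1}}{(d^2-2d)^{d/2-1}}\right)^{n+o(n)}.
\end{equation}
The logarithm of the base is $\frac d2\eta(\frac2d)$. The next lemma transfers this formula to forests.

\begin{Lemma}\label{lem:sandwich}
For every connected graph and every $\lambda>0$,
$$\ln T(G)\leqslant\ln F_G(\lambda)-m\,\Phi\left(\lambda,\frac rm\right)\leqslant m\,\eta\left(\frac rm\right).$$
\end{Lemma}

\begin{proof}
The derivative of the middle expression with respect to $\ln\lambda$ is $\EE_\lambda K-\kappa(\lambda)$, which we have shown to be nonnegative. As $\lambda\to0$, the expression tends to $\ln T(G)$. As $\lambda\to\infty$, we have $\ln F_G(\lambda)=r\ln\lambda+o(1)$, and Lemma~\ref{lem:pi}(c) gives $m\Phi(\lambda,r/m)=r\ln\lambda-m\eta(r/m)+o(1)$.
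\end{proof}

\begin{Rem}
For regular graphs, the right-hand inequality bounds $F(G)$ by the large girth growth rate computed in \cite{BC22}. A sharp upper bound of this kind is due to Wu, Lu and Dong \cite{WLD}. We use it only to show that our lower bounds are attained.
\end{Rem}

\begin{proof}[Proof of sharpness in Theorems~\ref{main}(b), \ref{occupancy} and \ref{ratios}]
Consider a sequence of connected $d$-regular graphs whose girth tends to infinity. Then $r/m\to2/d$, so by \eqref{eq:McKay} the two sides of Lemma~\ref{lem:sandwich} differ by $o(n)$. Hence, for each $\lambda>0$,
\begin{equation}\label{eq:limit}
\ln\frac{F_G(\lambda)}{T(G)}=m\,\Phi\left(\lambda,\frac rm\right)+o(n).
\end{equation}
For $\lambda=1$ this gives $Q(G)=c_d^{\,n+o(n)}$, completing the proof of Theorem~\ref{main}(b).

Next, $\kappa(\lambda)/n$ converges to $\kappa_d(\lambda)=1-\frac d2\pi(\lambda,\frac2d)$. This function is continuous, and increases strictly from $0$ to $1$. The expectation $\EE_\lambda K$ is nondecreasing in $\lambda$, as its derivative with respect to $\ln\lambda$ is the variance of $K$. So for fixed $\lambda'>\lambda$, equation \eqref{eq:limit} gives
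$$\EE_\lambda K\cdot\ln\frac{\lambda'}\lambda\leqslant\ln\frac{F_G(\lambda')}{F_G(\lambda)}\leqslant\kappa(\lambda')\ln\frac{\lambda'}\lambda+o(n).$$
Letting $n\to\infty$ and then $\lambda'\to\lambda$, and using the lower bound already proved, we get
\begin{equation}\label{eq:mean}
\EE_\lambda K=\kappa_d(\lambda)n+o(n).
\end{equation}
This completes the proof of Theorem~\ref{occupancy}.

Finally, let $k/n\to\gamma\in(0,1)$, and define $\lambda_0$ by $\kappa_d(\lambda_0)=\gamma$. Note that $\kappa_d(d-2)=\frac{d-2}{2d-2}$. Solving for $\lambda_0$ by means of \eqref{eq:kappa} gives
$$\frac1{\lambda_0}=\frac{d-2+2\gamma}{2d(d-2)\gamma}\quad\text{if }\gamma<\frac{d-2}{2d-2},\qquad\frac1{\lambda_0}=\frac{2(1-\gamma)}{d-2+2\gamma}\quad\text{otherwise}.$$
These are the limits of the right-hand sides of \eqref{eq:ratios} and \eqref{eq:trivial}, respectively. It remains to show that $\limsup F_{k+1}(G)/F_k(G)\leqslant1/\lambda_0$.

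Suppose instead that $F_{k+1}(G)/F_k(G)\geqslant1/\lambda_1$ along a subsequence, for some $\lambda_1<\lambda_0$. Choose $\lambda\in(\lambda_1,\lambda_0)$. By log-concavity, $\PP_\lambda(K=i-1)\leqslant\frac{\lambda_1}\lambda\PP_\lambda(K=i)$ for $1\leqslant i\leqslant k$. It follows that $\EE_\lambda K\geqslant k-O(1)$. Since $\kappa_d(\lambda)<\gamma$, this contradicts \eqref{eq:mean}.
\end{proof}

\subsection{Large average degree}

Here the matching examples come from averaging over all graphs with $m$ edges. We need one estimate for the complete graph.

\begin{Lemma}\label{lem:complete}
If $0<\lambda<2n/5$, then
$$\ln\frac{F_{K_n}(\lambda)}{T(K_n)}\leqslant\frac\lambda2\cdot\frac{1+5/n}{1-5\lambda/(2n)}.$$
\end{Lemma}

\begin{proof}
By R\'enyi's formula \cite{Renyi},
$$y(s):=\frac{F_2(K_s)}{T(K_s)}=\frac{(s-1)(s+6)}{2s^2}\leqslant\frac12+\frac5{2s}\qquad(s\geqslant1).$$
Fix a vertex $q$, and let $C_q$ denote its component in a forest. Count the forests of $K_n$ with $k+1$ components in which one component $C\neq C_q$ is marked, according to the set $U=C\cup C_q$. There are $F_2(K_{|U|})=y(|U|)T(K_{|U|})$ possibilities for the forest inside $U$. Thus $kF_{k+1}(K_n)$ is the sum of $y(|C_q|)$ over all forests with $k$ components.

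For $u(t)=F'_{K_n}(t)/F_{K_n}(t)$ this means that $u(t)=\EE_t\,y(|C_q|)$. By symmetry, $\EE_t(1/|C_q|)$ is the expected number of components divided by $n$, which is $(1+tu(t))/n$. Hence
$$u(t)\leqslant\frac12+\frac5{2n}\bigl(1+tu(t)\bigr).$$
Solve this for $u(t)$ and integrate from $0$ to $\lambda$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{main}(c)]
Let $N=\binom n2$ and $\lambda=\frac{N-r}{m-r}$. Since $m/n\to\infty$, we have $\lambda=(1+o(1))\frac{n^2}{2m}=o(n)$.

Let $G$ be a uniformly random spanning subgraph of $K_n$ with $m$ edges. Let $\omega_i$ be the probability that it contains a given set of $i$ edges. For $i<r$ we have $\omega_i/\omega_{i+1}=\frac{N-i}{m-i}\leqslant\lambda$. Therefore
$$\EE F(G)=\sum_{k=0}^rF_{k+1}(K_n)\,\omega_{r-k}\leqslant\omega_rF_{K_n}(\lambda),\qquad\EE T(G)=\omega_rT(K_n).$$
Disconnected graphs contribute nothing to $\EE T(G)$. So some connected $G$ satisfies $Q(G)\leqslant F_{K_n}(\lambda)/T(K_n)$. Lemma~\ref{lem:complete} now gives
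$$\ln Q(n,m)\leqslant(1+o(1))\frac\lambda2=(1+o(1))\frac{n^2}{4m}.\qedhere$$
\end{proof}

\section{Miscellaneous remarks}\label{sec:remarks}

\subsection{Why Theorem~\ref{foster} is tight}

The following calculation is not used in the proofs, but it explains the form of the inequality. Take a large ball in the $d$-regular tree, identify its leaves to a root $q$, and let $\beta_e=1/\lambda$ with $\lambda<d-2$. After deleting an inner edge $uv$, every path from $u$ to $v$ passes through $q$. So Lemma~\ref{lem:three} holds with equality.

In the limit, $\rho$ is the probability that the top vertex of a branch is joined to $q$ inside that branch. It is the nonzero solution of
$$\frac\rho{1-\rho}=\frac{(d-1)\rho}{\lambda+1-\rho},$$
namely $\rho=1-\frac\lambda{d-2}$. Each term in Theorem~\ref{foster} then equals $2/d$. It is essential that Lemma~\ref{lem:three} is applied to $G-e$, as it is not tight on $G$ in this example.

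\subsection{General matroids}

Replace spanning trees by the bases of a loopless matroid, and $R_e$ by the probability that a uniformly random basis contains $e$. The proof of \eqref{eq:upper} goes through unchanged. The lower bound of Theorem~\ref{resistance} fails, unlike \eqref{eq:BC}. The uniform matroid of rank $r$ on $2r$ elements has only $O(\sqrt r)$ times as many independent sets as bases, while $\sum_eR_e^2=r/2$.

\subsection{What is not settled}

When the average degree is bounded and not an integer, Theorem~\ref{main}(a) gives a lower bound, but we do not know the optimal growth rate.

Theorem~\ref{main} also does not replace the exact analysis in \cite{BC26} for graphs very close to $K_n$. It is shown there that $\ln Q(K_n)<\frac12+\frac5{2n}$. Combined with this, part (a) gives $Q(G)>Q(K_n)$ whenever $m\leqslant\binom n2-3n$, but it does not reach all simple graphs with more edges.

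\subsection{Stronger conjectures}

The term $\sqrt{k-1}$ in Theorem~\ref{ratios} comes from passing between the mean and the mode of $K$, and we expect that it can be removed.

\begin{Conj}
Every connected graph satisfies $\frac{F_{k+1}(G)}{F_k(G)}\geqslant\frac{r^2}{4mk}$ for $1\leqslant k\leqslant r/2$.
\end{Conj}

We also expect that the extremal graphs in Theorem~\ref{main}(b) are essentially unique. A stability version of Lemma~\ref{lem:three} seems to be the natural route to this.

\begin{Conj}
Let $d\geqslant3$ be an integer. If a sequence of connected graphs of average degree at most $d$ satisfies $Q(G)=c_d^{\,n+o(n)}$ as $n\to\infty$, then it converges locally to the $d$-regular tree.
\end{Conj}

\end{document}
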